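\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cc}{\mathbf c}
\newcommand{\HH}{\mathcal H}
\newcommand{\An}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Energy identity with logarithmic necks]{The Lamm--Rivi\`ere system and its even order extensions: energy identity with logarithmic necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

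\begin{abstract}
We determine the loss of compactness for bounded sequences of solutions to the inhomogeneous Lamm--Rivi\`ere system in dimension four, and to its analogue of order $2m$ in dimension $2m$. Up to an error of vanishing energy, a subsequence is the sum of its weak limit, finitely many bubbles and finitely many radial necks. We only require the absolute values of the drift terms to be precompact in $W^{-m,2}_{\loc}$. This condition is optimal, and it covers $L\log^\alpha L$ exactly when $\alpha>\frac12$. The necks can carry energy even when the drift vanishes. For approximate biharmonic maps into spheres they carry none, while on nearly round ellipsoids they can do so with drift bounded in $L\log L$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N\subset\R^n$ be a smooth closed submanifold. Extrinsic and intrinsic biharmonic maps from the unit ball $B_1\subset\R^4$ into $N$ are the critical points in $W^{2,2}(B_1,N)$ of
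$$E_{ext}(u)=\int_{B_1}|\Delta u|^2dx\qquad\text{and}\qquad E_{int}(u)=\int_{B_1}|(\Delta u)^{\top}|^2dx,$$
where $\top$ denotes the component tangent to $N$. Their regularity theory goes back to Chang--Wang--Yang \cite{CWY} and Wang \cite{Wa}. Extending Rivi\`ere's work \cite{Ri} on second order problems, Lamm and Rivi\`ere \cite{LR} placed both Euler--Lagrange equations in the class of linear systems
\begin{equation}\label{eq:LR}
\Delta^2u=\Delta(V\cdot\nabla u)+\divv(w\nabla u)+(\nabla\omega+F)\cdot\nabla u+f,
\end{equation}
with matrix valued coefficients $V\in W^{1,2}$, $w,\omega\in L^2$, $F\in L^{\frac43,1}$, and $\omega$ antisymmetric. This is the case $m=2$ of the system of de Longueville and Gastel \cite{dLG},
\begin{equation}\label{eq:sys}
\Delta^mu=\sum_{j=0}^{m-1}\Delta^j(V_j\cdot\nabla u)+\sum_{j=0}^{m-2}\Delta^j\divv(w_j\nabla u)+f\qquad\text{in }B_1\subset\R^{2m}.
\end{equation}
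Here $V_0=\nabla\omega+F$ with $\omega$ antisymmetric, and
$$V_j\in W^{2j+1-m,2}\ (j\ge1),\quad w_j\in W^{2j+2-m,2},\quad \omega\in W^{2-m,2},\quad F\in W^{2-m,\frac{2m}{m+1},1}.$$
We write $\Theta$ for the sum of the norms of the coefficients in these spaces. For regularity and compactness in the presence of a drift term $f$, see Sharp--Topping \cite{ST} in the second order case and Guo--Xiang--Zheng \cite{GXZ1,GXZ2} in higher order.

These systems are scaling invariant, so bounded sequences of solutions can form bubbles, as harmonic maps from surfaces do \cite{SU,Pa}. The energy identity asserts that the bubbles account for all the energy lost in the limit. For biharmonic maps, and for approximate ones with $L^p$ drift, it is the subject of \cite{HM,WZ,LaR2,LY}. Breiner and Lamm \cite{BL} proved it for maps into spheres with drift bounded in $L\log L$, and Ai and Yin \cite{AY} proved it for smooth extrinsic polyharmonic maps. The linear systems have no Pohozaev identity, and for them Laurain and Rivi\`ere \cite{LaR1,LaR2} introduced the quantization of the angular part of the energy. A recent analysis of necks for Rivi\`ere's second order equation is due to Li and Qi \cite{LQ}.

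The work closest to ours is that of Guo, Qi, Sun and Wang \cite{GQSW}. They consider \eqref{eq:LR} with arbitrary bounded coefficients and drift bounded in $L\log L$. Their main theorem states that, once the weak limit and finitely many bubbles are subtracted, the angular parts of the gradient and of the Hessian tend to zero in $L^4_{\loc}$ and $L^2_{\loc}$. This leaves open what happens to the radial derivatives, how rough the drift may be, and what is true for $m\ge3$. The following theorem answers these three questions.

By a \emph{bubble} we mean a possibly constant solution $\theta$ on $\R^{2m}$ of a system \eqref{eq:sys} with $f=0$ and with coefficients of finite scale invariant norm (see Section \ref{sec:spaces}), such that $\nabla^p\theta\in L^{2m/p}$ for $1\le p\le m$. On an annulus, $\nabla^Tu=\nabla u-\partial_ru\,\partial_r$ is the angular gradient. We put $\kappa_m=\int_{S^{2m-1}}|\nabla^m\log|x||^2$, so that $\kappa_2=8\pi^2$.

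\begin{theorem}\label{thm:main}
Let $m\ge2$. Let $u_k\in W^{m,2}(B_1,\R^n)$ be weak solutions of systems \eqref{eq:sys} with coefficient norms $\Theta_k$ and drift terms $f_k\in L^1(B_1,\R^n)$. Assume that $\|u_k\|_{W^{m,2}(B_1)}+\Theta_k\le\Lambda$ and that
\begin{equation}\label{H}
\{|f_k|\}\ \text{is precompact in }W^{-m,2}_{\loc}(B_1).\tag{H}
\end{equation}
Then, along a subsequence, $u_k\wto u_\infty$ in $W^{m,2}(B_1)$, and $u_\infty$ solves the system formed by the weak limits of the coefficients and of the drift terms. Moreover, there exist $l\ge0$ and, for $1\le i\le l$,
\begin{itemize}
\item[(i)] bubbles $\theta^i$, points $a_k^i\to a^i\in B_1$ and scales $\lambda_k^i\to0$;
\item[(ii)] pairwise disjoint annuli $N_k^i=\{r_k^i<|x-a_k^i|<R_k^i\}$ with $R_k^i\to0$ and $T_k^i=\log(R_k^i/r_k^i)\to\infty$;
\item[(iii)] curves $\gamma_k^i\colon\R\to\R^n$, with $\dot\gamma_k^i$ supported in $[\log r_k^i,\log R_k^i]$ and bounded in $L^2(\R)$, satisfying
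\begin{equation}\label{eq:curve}
\|\dot\gamma_k^i\|_{L^\infty}+\sum_{p=2}^m\|\partial_t^p\gamma_k^i\|_{L^2}\le C(m,n)\,(T_k^i)^{-1/2}\|\dot\gamma_k^i\|_{L^2},
\end{equation}
\end{itemize}
such that the following hold for $\theta_k^i=\theta^i((\cdot-a_k^i)/\lambda_k^i)$ and $v_k=u_k-u_\infty-\sum_{i=1}^l\theta_k^i$.
\begin{itemize}
\item[(a)] $\nabla^pv_k\to0$ in $L^{2m/p}_{\loc}(B_1)$ for $1\le p\le m-1$.
\item[(b)] We have $\|\nabla^{m-1}(\nabla^Tu_k)\|_{L^2(N_k^i)}\to0$ for each $i$, and
$$\nabla^m\Big(v_k-\sum_{i=1}^l\gamma_k^i(\log|x-a_k^i|)\Big)\to0\qquad\text{in }L^2_{\loc}(B_1).$$
\item[(c)] As Radon measures on $B_1$,
$$|\nabla^mu_k|^2dx\wto|\nabla^mu_\infty|^2dx+\sum_{i=1}^l\Big(\int_{\R^{2m}}|\nabla^m\theta^i|^2+\kappa_m\lim_{k\to\infty}\int_\R|\dot\gamma_k^i|^2\Big)\delta_{a^i}.$$
\end{itemize}
The number $l$ is bounded in terms of $m,n$ and $\sup_k\Theta_k$, and $l=0$ if $\sup_k\Theta_k$ is small. If \eqref{H} is replaced by the equi-integrability of $\{f_k\}$, then the assertion on $u_\infty$, \textup{(i)} and \textup{(a)} remain true.
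\end{theorem}

For \eqref{eq:LR}, therefore, the whole of $\int|\nabla u|^4$ is quantized, and (c) gives the exact defect of the Hessian energy. By \eqref{eq:curve} and the Cauchy--Schwarz inequality, $\int|\dot\gamma_k^i|^2$ is comparable to $(\text{length of }\gamma_k^i)^2/T_k^i$. So the classical energy identity holds if and only if each of these lengths is $o(\sqrt{T_k^i})$.

\begin{corollary}\label{cor:orlicz}
Hypothesis \eqref{H} holds, and hence Theorem \ref{thm:main} applies, whenever $\{f_k\}$ is bounded in $L\log^\alpha L(B_1)$ for some $\alpha>\frac12$.
\end{corollary}

No weaker condition on $|f_k|$ can replace \eqref{H}. Indeed, let $f_k\ge0$ be bounded in $W^{-m,2}(B_1)$, and solve $\Delta^mu_k=f_k$ in $W_0^{m,2}(B_1)$. For these functions the conclusion of the theorem, with $l=0$, is precompactness in $W^{m,2}_{\loc}$, and this forces \eqref{H}. The next theorem shows that the necks cannot be omitted, that the exponent $\frac12$ is sharp, and that the absolute value in \eqref{H} is needed.

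\begin{theorem}\label{thm:sharp}
For every $m\ge2$, each of the following occurs for some sequence of smooth solutions of \eqref{eq:sys} with $n=1$, $\sup_k\Theta_k<\infty$ and $u_k\wto0$ in $W^{m,2}(B_1)$.
\begin{enumerate}
\item $f_k=0$, and $\liminf_k\int_{B_{1/2}}|\nabla^mv_k|^2\ge\kappa_m$ for every finite choice of bubbles, points and scales. If $m=2$, then also $\liminf_k\int_{B_{1/2}}|\nabla^2v_k\cdot X_k|^2\ge2\pi^2$ for all unit vector fields $X_k$.
\item $\Theta_k=0$, $f_k$ is bounded in $L\log^{1/2}L$, and $\liminf_k\|\nabla^mu_k\|_{L^2(B)}>0$ for every ball $B\subset B_1$.
\item $\Theta_k\to0$, $f_k\to0$ in $L^1\cap W^{-m,2}$, and $\liminf_k\|\nabla^mu_k\|_{L^2(B)}>0$ for every ball $B\subset B_1$.
\item $\Theta_k=0$, $f_k$ is bounded in $L^1$, and $\liminf_k\|\nabla u_k\|_{L^{2m}(B)}>0$ for every ball $B\subset B_1$.
\end{enumerate}
\end{theorem}

Part (1) shows that the meaning of ``angular'' matters. The quantized second order quantity is $\nabla(\nabla^Tu)$. The quantity estimated in \cite{GQSW} is the tangential derivative $\nabla^T(\nabla u)$ of the Euclidean gradient, which does not vanish on radial functions. Read in this way, the Hessian assertion of \cite[Theorem 1.1]{GQSW} fails already for $f=0$, and $u=\log|x|$ violates the annulus estimate \cite[Theorem 3.3]{GQSW}. Theorem \ref{thm:main}(b) gives the corrected statement. No result of \cite{GQSW} is used below.

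We return to biharmonic maps. Let $E$ be $E_{ext}$ or $E_{int}$, and let $\pi_N$ be the nearest point projection. A map $u\in W^{2,2}(B_1,N)$ has \emph{bi-tension field} $f\in L^1$ if $\frac12\frac{d}{ds}\big|_{s=0}E(\pi_N(u+s\varphi))=\int f\cdot\varphi$ for all compactly supported $\varphi\in W^{2,2}\cap L^\infty$. We say that the energy identity holds if, along a subsequence, $\nabla^2v_k\to0$ in $L^2_{\loc}(B_1)$ for some finite choice of bubbles, points and scales.

\begin{theorem}\label{thm:bih}
Consider bounded sequences $u_k$ in $W^{2,2}(B_1,N)$ with bi-tension fields $f_k$.
\begin{enumerate}
\item Let $N$ be an orbit of a compact subgroup of $O(n)$, for instance a round sphere. In both the extrinsic and the intrinsic case, \eqref{H} implies the energy identity. For spheres, a bound in $L\log^{1/2}L$ does not.
\item Let $N=\{(y,z)\in\R^5\times\R:|y|^2+\tau z^2=1\}$ with $0<\tau<5$ and $\tau\ne1$. There is a sequence of smooth maps, with extrinsic bi-tension fields bounded in $L\log L$, for which the energy identity fails.
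\end{enumerate}
\end{theorem}

Thus the energy identity of \cite{BL} extends to $L\log^\alpha L$ precisely for $\alpha>\frac12$, but its $L\log L$ version does not extend to general targets. We do not determine the optimal condition on the bi-tension field for a general target.

The proof of Theorem \ref{thm:main} has two main parts.
\begin{itemize}
\item We write the conservation law of \cite{LR,dLG} as an equation for $A\nabla u$, as is done in \cite{GXZ2}, in such a way that the error terms involve only derivatives of $u$ of order less than $m$. An energy gap and G\'erard's theorem \cite{Ge} show that these derivatives are fully quantized.
\item On a long annulus, $A\nabla u$ is then almost curl free and almost orthogonal to a hyperplane in the space of gradients. This forces it to be close to a multiple of $\nabla\log|x|$. The argument takes place in a Hilbert space and needs no $L^{2,1}$ estimate, which is why $L\log L$ plays no role.
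\end{itemize}
Our examples are built from Moser's truncated logarithms \cite{Mo}. In dimension two, necks that carry energy are known from Palais--Smale sequences \cite{Pa}, and a neck term appears in the energy identity for $\alpha$-harmonic maps \cite{LW}. The use of Noether currents for homogeneous targets goes back to H\'elein \cite{He}; see also \cite{BR}.

Section \ref{sec:prel} contains the conservation law and its consequences, and Section \ref{sec:annulus} the estimate on annuli. Theorem \ref{thm:main} and Corollary \ref{cor:orlicz} are proved in Section \ref{sec:main}, Theorem \ref{thm:sharp} in Section \ref{sec:sharp}, and Theorem \ref{thm:bih} in Section \ref{sec:bih}.

\section{Preliminaries and auxiliary results}\label{sec:prel}

\subsection{Function spaces and scaling}\label{sec:spaces}

Throughout, $d=2m$. For a measurable set $E$ we use the scale invariant seminorms
$$[u]_E=\sum_{p=1}^{m-1}\|\nabla^pu\|_{L^{d/p}(E)},\qquad\|u\|_E=[u]_E+\|\nabla^mu\|_{L^2(E)}.$$
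Let $\HH$ be the completion of the smooth compactly supported vector fields on $\R^d$ for the product $(Y,Z)=\int\nabla^{m-1}Y\cdot\nabla^{m-1}Z$. Fields with values in $\R^n\otimes\R^d$ are treated row by row. The space $\HH$ consists of the fields with $\nabla^{p-1}Y\in L^{d/p}$ for $1\le p\le m$. The Sobolev and Hardy inequalities give
\begin{equation}\label{eq:hardy}
\|\nabla^{p-1}Y\|_{L^{d/p}}+\big\||x|^{p-m}\nabla^{p-1}Y\big\|_{L^2}\le C\|Y\|_\HH,\qquad1\le p\le m.
\end{equation}
Hence multiplication by $g$ is bounded on $\HH$ if $g\in L^\infty$ and $\nabla^pg\in L^{d/p}$ for $1\le p<m$. The same holds if $g$ is smooth off the origin and homogeneous of degree zero. By the Fourier transform,
\begin{equation}\label{eq:helm}
\dist_\HH(Z,\nabla C_c^\infty)\le C\|\nabla^{m-2}\curl Z\|_{L^2},
\end{equation}
and consequently
\begin{equation}\label{eq:hodge}
\|Z\|_\HH\le C\|\nabla^{m-2}\curl Z\|_{L^2}+C\sup\big\{|(Z,\nabla\zeta)|:\zeta\in C_c^\infty,\ \|\nabla^m\zeta\|_{L^2}\le1\big\}.
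\end{equation}

A \emph{frame} is a sequence $(x_k,\mu_k)$ in $\R^d\times(0,\infty)$. Two frames $(x_k,\mu_k)$ and $(a_k,\lambda_k)$ are \emph{equivalent} if
$$\frac{\mu_k}{\lambda_k}+\frac{\lambda_k}{\mu_k}+\frac{|x_k-a_k|}{\lambda_k+\mu_k}$$
is bounded, and \emph{orthogonal} if it tends to infinity. The next statement is the case of G\'erard's profile decomposition in which all profiles vanish, applied to $\nabla^{p-1}Y_k\in\dot H^{m-p}(\R^d)$.

\begin{proposition}[\cite{Ge}]\label{prop:gerard}
Let $Y_k$ be bounded in $\HH$, and suppose that $\mu_kY_k(x_k+\mu_k\cdot)\wto0$ for every frame. Then $\nabla^{p-1}Y_k\to0$ in $L^{d/p}(\R^d)$ for $1\le p\le m-1$.
\end{proposition}

We write $I_sg=|x|^{s-d}*g$. The $L^2$ norm of $I_mg$ is invariant under $g\mapsto\lambda^dg(a+\lambda\,\cdot)$. For $\zeta\in C_c^\infty(\Omega)$ we have $|\zeta|\le CI_m|\nabla^m\zeta|$, so Fubini's theorem gives
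\begin{equation}\label{eq:dual}
\int|f||\zeta|\le C\|I_m(\one_\Omega|f|)\|_{L^2(\Omega)}\|\nabla^m\zeta\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:drift}
Assume \eqref{H}, let $\rho<1$, and put $P_k=I_m(\one_{B_\rho}|f_k|)$. Then $\{P_k^2\}$ is equi-integrable on $B_1$. Moreover, $\int_{B(x_k,\mu_k)}|f_k|\to0$ whenever $B(x_k,\mu_k)\subset B_\rho$ and $\mu_k\to0$.
\end{lemma}

\begin{proof}
The symbol of $I_m$ is a multiple of the locally integrable function $|\xi|^{-m}$. So $I_m$ maps the elements of $W^{-m,2}$ with support in a fixed compact set continuously into $L^2(B_1)$. If $\one_{B_\rho}\le\eta\in C_c^\infty(B_1)$, then $P_k\le I_m(\eta|f_k|)$, and the right-hand side is precompact in $L^2(B_1)$. The last assertion follows from $\int_B|f_k|\le C\|P_k\|_{L^2(B)}$, valid for all balls $B\subset B_\rho$.
\end{proof}

We next represent the coefficients by functions. A coefficient of order $-s<0$ can be written, with comparable norms, as $\sum_{|\alpha|=s}\partial^\alpha c_\alpha$; terms with $|\alpha|<s$ are absorbed by integrating in $x_1$. Here $c_\alpha\in L^2$, except that for $F$ we have $c_\alpha\in L^{p_0,1}$ with $p_0=\frac{2m}{m+1}$. For $\omega$ we take the $c_\alpha$ antisymmetric. Let $\cc$ be the list of these functions and of the coefficients of nonnegative order. Define $\|\cc\|_E$ as the sum of the quantities
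$$\sum_{h=0}^s\|\nabla^hc\|_{L^{d/(m-s+h)}(E)}\qquad\text{and}\qquad\|c\|_{L^{p_0,1}(E)}=\int_0^\infty|E\cap\{|c|>t\}|^{1/p_0}dt.$$
The second is used for the entries that come from $F$, and the first for each other entry $c\in W^{s,2}$, $0\le s\le m-1$. We can arrange $\|\cc\|_{B_1}\le C\Theta$, and always $\Theta\le C\|\cc\|_{B_1}$.

We write \eqref{eq:sys} as $L_\cc u=f$. The function $u(a+\lambda\,\cdot)$ solves the system in which the rescaled entries are multiplied by $\lambda^{m-s}$ (by $\lambda^{m+1}$ for those from $F$) and the rescaled drift by $\lambda^d$. The norm $\|\cc\|_E$ is invariant under this operation, and it is weakly lower semicontinuous.

The terms of \eqref{eq:sys} that contain coefficients are sums of expressions $\partial^\alpha(c\,\partial_\beta u)$ with $|\alpha|\le2m-2$, where $c$ has order $|\alpha|+1-m$, or else $c=F$ and $\alpha=0$. Pair such an expression with a test function $\varphi$. If $|\alpha|\ge m$, move $m$ derivatives onto $\varphi$ and expand the others. If $|\alpha|<m$, move all of them onto $\varphi$, and then move the derivatives in the representation of $c$ onto $\partial_\beta u\,\partial^\alpha\varphi$. This yields the weak formulation
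\begin{equation}\label{eq:weak}
(-1)^m\langle L_\cc u,\varphi\rangle=\int\nabla^mu\cdot\nabla^m\varphi+\sum_{p,q}\int c_{pq}(\nabla^pu,\nabla^q\varphi).
\end{equation}
The sum runs over $1\le p\le m-1$, $0\le q\le m$, and over $(p,q)=(m,0)$. The bilinear forms $c_{pq}$ depend linearly on $\cc$, and $\|c_{pq}\|_{L^{d/(d-p-q)}(E)}\le C\|\cc\|_E$. The forms $c_{pm}$ involve only derivatives of order less than $s$ of entries in $W^{s,2}$. When $f\in L^1$, mollification shows that all compactly supported $\varphi\in W^{m,2}\cap L^\infty$ are admissible test functions.

\subsection{Auxiliary conservation laws and compactness results}

We rely on the following gauge theorem. For $m=2$ it is due to Lamm and Rivi\`ere \cite{LR}; see also \cite[Theorem 1.1]{GXZ3}. For $m\ge3$ it is \cite[Theorem 4.1(i)]{dLG}, with the bound given in its proof and in \cite[Lemma 4.2]{dLG}.

\begin{theorem}[Gauge]\label{thm:gauge}
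If $\Theta\le\Theta_0(m,n)$, then there are $A\in W^{m,2}\cap L^\infty(B_{1/4},GL_n)$ and matrix valued distributions $\mathsf B_{\alpha\beta}=-\mathsf B_{\beta\alpha}$ such that, on $B_{1/4}$,
\begin{gather*}
\nabla\Delta^{m-1}A+\sum_{j=0}^{m-1}(\Delta^jA)V_j-\sum_{j=0}^{m-2}(\nabla\Delta^jA)w_j=\divv\mathsf B,\\
\|\dist(A,SO_n)\|_{L^\infty}+\|\nabla A\|_{W^{m-1,2}}\le C\Theta^{1/2}.
\end{gather*}
\end{theorem}

Testing with a matrix will mean testing with each of its rows. Pairing the equation for $A$ with $\nabla\psi$, we get
\begin{equation}\label{eq:adj}
\langle L_\cc\psi,A\rangle=0\qquad\text{for all }\R^n\text{-valued }\psi\in C_c^\infty.
\end{equation}

\begin{lemma}[Conservation law]\label{lem:cons}
There is $\varepsilon_1(m,n)>0$ with the following property. If $\|\cc\|_{\R^d}\le\varepsilon_1$, then there are a matrix field $A$ on $\R^d$, with operator norms $|A|,|A^{-1}|\le2$, and $\R^n$-valued bilinear forms $G_{pq}$, $1\le p\le m-1$, $1\le q\le m$, such that
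\begin{equation}\label{eq:AG}
\sum_{h=1}^m\|\nabla^hA\|_{L^{d/h}}+\sum_{p,q}\|G_{pq}\|_{L^{d/(d-p-q)}}\le C\varepsilon_1^{1/2}
\end{equation}
and, for all $u\in W^{m,2}_{\loc}$ and all scalar $\zeta\in C_c^\infty$,
\begin{equation}\label{eq:cons}
(-1)^m\langle L_\cc u,\zeta A\rangle=\int\nabla^{m-1}(A\nabla u)\cdot\nabla^m\zeta+\sum_{p,q}\int G_{pq}(\nabla^pu,\nabla^q\zeta).
\end{equation}
If $\cc_k\wto\cc$ and $\|\cc_k\|_{\R^d}\le\varepsilon_1$, then along a subsequence the corresponding $A_k$ and $G_{pq,k}$ converge weakly to fields with the same properties for $\cc$. Moreover, $G_{pm,k}$ and $\nabla^hA_k$, $0\le h<m$, converge almost everywhere.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:gauge} after rescaling $B_R$ to $B_1$, and take a weak limit as $R\to\infty$. Since \eqref{eq:adj} is linear in $A$, we obtain $A$ on $\R^d$ satisfying \eqref{eq:adj} and the stated bounds.

By density it suffices to prove \eqref{eq:cons} for smooth $u$. Call a term \emph{admissible} if it has the form of a summand in the last sum of \eqref{eq:cons} and obeys \eqref{eq:AG}. Insert $\varphi=\zeta A$ in \eqref{eq:weak} and expand. The term $\int A\nabla^mu\cdot\nabla^m\zeta$ differs from $\int\nabla^{m-1}(A\nabla u)\cdot\nabla^m\zeta$ by admissible terms. The terms with integrand $\nabla^mu\,\nabla^{m-q}A\,\nabla^q\zeta$, $0<q<m$, become admissible when one derivative is moved off $u$. The terms that contain some $c_{pq}$ and a derivative of $\zeta$ are admissible as they stand. What remains is
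$$\sum_{p=1}^m\int\zeta\,C_p\nabla^pu,\qquad\text{where }\|C_p\|_{L^{d/(d-p)}}\le C\varepsilon_1^{1/2}.$$

Put $J(Y)=\sum_p\int C_p\nabla^{p-1}Y$. By \eqref{eq:hardy}, $J$ is bounded on $\HH$ with norm at most $C\varepsilon_1^{1/2}$. By \eqref{eq:adj} it vanishes on $\nabla C_c^\infty$. Hence \eqref{eq:helm} and the Riesz representation theorem give
$$J(Y)=\int Q\cdot\nabla^{m-2}\curl Y,$$
where $Q\in L^2$ depends linearly and boundedly on $(C_p)$. The remaining expression differs from $J(\zeta\nabla u)$ by admissible terms, and $J(\zeta\nabla u)=\int Q\cdot\nabla^{m-2}(\nabla\zeta\wedge\nabla u)$ is itself a sum of admissible terms. This proves \eqref{eq:cons}.

For the last assertion, Rellich's theorem lets us assume that $\nabla^hA_k$, $h<m$, and $c_{pm,k}$ converge almost everywhere. Apart from the contribution of $Q$, the fields $C_p$ and $G_{pq}$ are linear combinations of derivatives of $A$ and of products $\nabla^hA\,c_{p'q'}$ with $h\le q'$. Each product is bounded in some $L^r$, $r>1$, by H\"older's inequality, and it has a factor that converges almost everywhere. It therefore passes to the weak limit, and so do \eqref{eq:adj} and $Q$. Finally, $G_{pm}$ involves only $Ac_{pm}$ and $\nabla^hA$ with $h<m$.
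\end{proof}

\begin{lemma}[Energy gap]\label{lem:gap}
If $\varepsilon_1$ is small enough, then every bubble whose coefficients satisfy $\|\cc\|_{\R^d}\le\varepsilon_1$ is constant.
\end{lemma}

\begin{proof}
The field $Z=A\nabla\theta$ lies in $\HH$, and $\curl Z=\nabla A\wedge\nabla\theta$. By \eqref{eq:hodge}, \eqref{eq:AG} and \eqref{eq:cons},
$$\|Z\|_\HH\le C\varepsilon_1^{1/2}[\theta]_{\R^d}\le C\varepsilon_1^{1/2}\|A^{-1}Z\|_\HH\le C\varepsilon_1^{1/2}\|Z\|_\HH.$$
Thus $Z=0$.
\end{proof}

We fix such an $\varepsilon_1$. Suppose that $E$ is a ball $B$ or an annulus $\{r/2<|x|<2R\}$. Multiplying the entries of $\cc$ by a standard cutoff, equal to $1$ on the concentric half ball $\frac12B$ or on $\{r<|x|<R\}$, produces coefficients on $\R^d$ of norm at most $C\|\cc\|_E$. We fix $\varepsilon\le\varepsilon_1$ so that Lemma \ref{lem:cons} applies to them whenever $\|\cc\|_E\le\varepsilon$.

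\begin{lemma}\label{lem:measure}
If $\|\cc\|_\Omega\le K$, then there is an absolutely continuous measure $\nu$ on $\Omega$, of mass at most $C(\|\cc\|_\Omega+\|\cc\|_\Omega^d)$, such that $\nu(E)\le\delta$ implies $\|\cc\|_E\le\varepsilon$. Here $\delta=\delta(m,n,K)>0$.
\end{lemma}

\begin{proof}
Each Lebesgue norm $\|g\|_{L^r}$ in $\|\cc\|_E$ contributes the density $|g|^r$. For an entry $c\in L^{p_0,1}$, put $D(t)=|\{|c|>t\}|$ and use the density $e(x)=\int_0^{|c(x)|}D(t)^{1/p_0-1}dt$. Fubini's theorem gives $\int e=\|c\|_{L^{p_0,1}}$, and H\"older's inequality in $t$ gives $\|c\|_{L^{p_0,1}(E)}\le K^{1-1/p_0}(\int_Ee)^{1/p_0}$.
\end{proof}

\begin{lemma}[Removable singularity]\label{lem:remove}
Let $B$ be a ball, $u\in W^{m,2}(B)$, $\|\cc\|_B<\infty$ and $f\in L^1+W^{-m,2}$. If $L_\cc u=f$ off a finite set, then $L_\cc u=f$ in $B$.
\end{lemma}

\begin{proof}
Truncating $\log\log(1/|x-a|)$ smoothly near each exceptional point $a$ gives functions $0\le\chi_j\le1$ that vanish near the finite set and tend to $1$ in $W^{m,2}(B)$ and almost everywhere. Test \eqref{eq:weak} with $\chi_j\varphi$ and let $j\to\infty$.
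\end{proof}

\begin{lemma}[Weak and strong compactness]\label{lem:comp}
Let $B$ be a ball. Suppose that $L_{\cc_k}u_k=f_k\in L^1(B)$, that $u_k\wto u$ in $W^{m,2}(B)$, and that $\cc_k\wto\cc$ with $\|\cc_k\|_B$ bounded.
\begin{enumerate}
\item If $f_k\wto f$ weakly in $L^1(B)$, then $L_\cc u=f$.
\item If $\|\cc_k\|_B\le\varepsilon$, $[u_k-u]_B\to0$, and the functions $(I_m(\one_B|f_k|))^2$ are equi-integrable on $B$, then $u_k\to u$ in $W^{m,2}_{\loc}(\frac12B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we may pass to subsequences.

(1) Let $\nu$ be a weak limit of the measures given by Lemma \ref{lem:measure}. It has finitely many atoms of mass at least $\delta$. Near any other point we can cut off the coefficients and use Lemma \ref{lem:cons}. Every term of \eqref{eq:cons} passes to the limit, because $\nabla^pu_k$ converges almost everywhere for $p<m$, and $A_kf_k\wto Af$ by Egorov's theorem. Thus $\langle L_\cc u-f,\zeta A\rangle=0$. This extends to compactly supported $\zeta\in W^{m,2}\cap L^\infty$. Since $A^{-1}\in W^{m,2}_{\loc}\cap L^\infty$, we get $L_\cc u=f$ near the point. Lemma \ref{lem:remove} takes care of the atoms.

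(2) Put $Z_k=A_k\nabla u_k$. We claim that $\Delta^{m-1}\divv Z_k$ is precompact in $W^{-m,2}(\frac12B)$, and we check the other terms of \eqref{eq:cons} in turn.

The hypothesis bounds $f_k$ in $L^1(B)$. Let $\Gamma$ be the logarithmic fundamental solution of $\Delta^m$. The functions $\nabla^m\Gamma*(\one_BA_kf_k)$ are precompact in $L^1(B)$, as the kernel is locally integrable. They are dominated by $CI_m(\one_B|f_k|)$, so they are precompact in $L^2(B)$ by Vitali's theorem. Hence $A_kf_k$ is precompact in $W^{-m,2}(B)$.

Since $[u_k-u]_B\to0$, the functions $|G_{pq,k}\nabla^pu_k|^{d/(d-q)}$ are equi-integrable. If $q=m$, the products converge almost everywhere, hence in $L^2$. If $q<m$, they are sums of a sequence bounded in $L^\infty$ and a sequence arbitrarily small in $L^{d/(d-q)}\subset W^{q-m,2}$, hence they are precompact in $W^{q-m,2}$. This proves the claim.

By Vitali's theorem again, $\nabla^hA_k\nabla^{m-h}u_k$ converges in $L^2$ for $0<h<m$. In particular, $\curl Z_k$ converges in $W^{m-2,2}$. Interior elliptic estimates show that $\divv Z_k$ is precompact in $W^{m-2,2}_{\loc}(\frac12B)$, and then that $Z_k$ is precompact in $W^{m-1,2}_{\loc}(\frac12B)$. So $A_k\nabla^mu_k$ is precompact in $L^2_{\loc}(\frac12B)$. Since $A_k^{-1}$ converges boundedly almost everywhere, the same holds for $\nabla^mu_k$.
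\end{proof}

\section{Structure of solutions in an annular region}\label{sec:annulus}

We now show that a solution on a long annulus is close to a radial function. Let $\An=\{r<|x|<R\}$ and $T=\log(R/r)$. The \emph{ends} of $\An$ are $\An_-=\{r<|x|<4r\}$ and $\An_+=\{R/4<|x|<R\}$.

\begin{theorem}\label{thm:annulus}
There are constants $T_0$ and $C$, depending only on $m$ and $n$, with the following property. Suppose that $T\ge T_0$, that $\|\cc\|_{\{r/2<|x|<2R\}}\le\varepsilon$, and that $u\in W^{m,2}(\An,\R^n)$ solves $L_\cc u=f\in L^1(\An)$. Put
$$\sigma=[u]_\An+\|\nabla^mu\|_{L^2(\An_-\cup\An_+)}+\|I_m(\one_\An|f|)\|_{L^2(\An)}.$$
Then there is a curve $\gamma\colon\R\to\R^n$, with $\dot\gamma$ supported in $[\log r,\log R]$, such that
\begin{equation}\label{eq:gam}
\|\dot\gamma\|_{L^2}\le C\|u\|_\An,\qquad\|\dot\gamma\|_{L^\infty}+\sum_{p=2}^m\|\partial_t^p\gamma\|_{L^2}\le CT^{-1/2}\|\dot\gamma\|_{L^2},
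\end{equation}
and
\begin{equation}\label{eq:neck}
\big\|\nabla^m\big(u-\gamma(\log|x|)\big)\big\|_{L^2(\An)}+\|\nabla^{m-1}(\nabla^Tu)\|_{L^2(\An)}\le C\big(\sigma+T^{-1/2}\|u\|_\An\big).
\end{equation}
\end{theorem}

\begin{proof}
Cut off the coefficients and let $A$ be given by Lemma \ref{lem:cons}. Choose a radial cutoff $\chi\in C_c^\infty(\An)$ equal to $1$ on $\{2r\le|x|\le R/2\}$, and a radial cutoff $\chi_1\in C_c^\infty(\{2r<|x|<R/2\})$ equal to $1$ on $\{4r\le|x|\le R/4\}$. We take both with values in $[0,1]$ and with derivatives of order $h$ bounded by $C|x|^{-h}$. Define
$$Z=\chi A\nabla u,\qquad Z_0=\chi\nabla\log|x|,\qquad b=\frac{(Z,Z_0)}{\|Z_0\|_\HH^2}\in\R^n,\qquad W=Z-b\otimes Z_0.$$
Since $\|Z\|_\HH\le C\|u\|_\An$ and $\|Z_0\|_\HH^2=\kappa_mT+O(1)$, we have
\begin{equation}\label{eq:b}
|b|\le CT^{-1/2}\|u\|_\An.
\end{equation}
For $\zeta\in C_c^\infty(\R^d)$, let $\mathcal M(\zeta)$ be the mean of $\zeta$ over $\An_+$ minus its mean over $\An_-$.

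\smallskip\noindent\textbf{Step 1: Test functions with equal means.} We claim that
\begin{equation}\label{eq:orth}
|(W,\nabla\zeta)|\le C(\sigma+|b|)\|\nabla^m\zeta\|_{L^2}
\end{equation}
whenever $\mathcal M(\zeta)=0$. Let $\bar\zeta$ be the common mean, and put $\zeta_1=\chi_1(\zeta-\bar\zeta)$. The Poincar\'e inequality on $\An_\pm$ and \eqref{eq:hardy} give $\|\nabla^m\zeta_1\|_{L^2}\le C\|\nabla^m\zeta\|_{L^2}$. Within $\An$, the field $\nabla(\zeta-\zeta_1)$ vanishes outside the ends, and $\|\nabla^{m-1}W\|_{L^2(\An_\pm)}\le C(\sigma+|b|)$. So $(W,\nabla(\zeta-\zeta_1))$ obeys the required bound.

On the support of $\zeta_1$ we have $\chi=1$. Therefore $(Z_0,\nabla\zeta_1)=0$, because $\Delta^m\log|x|=0$ off the origin. Also $|(Z,\nabla\zeta_1)|\le C\sigma\|\nabla^m\zeta_1\|_{L^2}$ by \eqref{eq:cons}, \eqref{eq:AG} and \eqref{eq:dual}. The claim follows.

\smallskip\noindent\textbf{Step 2: General test functions.} We have $Z_0=\nabla\zeta_0$ for a radial $\zeta_0\in C_c^\infty(\R^d)$, and $\mathcal M(\zeta_0)=T+O(1)$. For any $\zeta\in C_c^\infty(\R^d)$, the Cauchy--Schwarz inequality and \eqref{eq:hardy} give
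$$|\mathcal M(\zeta)|\le C\int_\An|x|^{1-d}|\nabla\zeta|\le CT^{1/2}\|\nabla^m\zeta\|_{L^2}.$$
Hence $\zeta'=\zeta-\mathcal M(\zeta)\zeta_0/\mathcal M(\zeta_0)$ satisfies $\mathcal M(\zeta')=0$ and $\|\nabla^m\zeta'\|_{L^2}\le C\|\nabla^m\zeta\|_{L^2}$. By the choice of $b$ we have $(W,\nabla\zeta)=(W,\nabla\zeta')$. So \eqref{eq:orth} holds for every $\zeta$.

Moreover, $\curl W=\nabla(\chi A)\wedge\nabla u$, whence $\|\nabla^{m-2}\curl W\|_{L^2}\le C[u]_\An$. From \eqref{eq:hodge} we get $\|W\|_\HH\le C(\sigma+|b|)$. Multiplying by $A^{-1}$ and setting $\beta=A^{-1}b$, we obtain
\begin{equation}\label{eq:beta}
\|\chi\nabla u-\beta\otimes Z_0\|_\HH\le C(\sigma+|b|).
\end{equation}

\smallskip\noindent\textbf{Step 3: The curve.} Let $\bar\beta$ be the spherical mean of $\beta$, which is an average of rotations of $\beta$. Since $\|\nabla\beta\|_\HH\le C|b|$, inequality \eqref{eq:hardy} and the Poincar\'e inequality on spheres yield
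\begin{equation}\label{eq:mean}
\big\||x|^{-m}(\beta-\bar\beta)\big\|_{L^2}+\sum_{h=1}^m\big\||x|^{h-m}(|\nabla^h\beta|+|\nabla^h\bar\beta|)\big\|_{L^2}\le C|b|.
\end{equation}
In particular, $\|(\beta-\bar\beta)\otimes Z_0\|_\HH\le C|b|$. Define $\gamma$ by $\dot\gamma(\log|x|)=\chi\bar\beta$. Then $\nabla[\gamma(\log|x|)]=\bar\beta\otimes Z_0$, and \eqref{eq:beta} gives
$$\big\|\chi\nabla u-\nabla[\gamma(\log|x|)]\big\|_\HH\le C(\sigma+|b|).$$
The projection onto the angular directions is bounded on $\HH$ and annihilates radial fields. So $\|\chi\nabla^Tu\|_\HH$ obeys the same bound. The fields $(1-\chi)\nabla u$ and $(1-\chi)\nabla^Tu$ vanish in $\An$ outside the ends, and they contribute at most $C\sigma$. Together with \eqref{eq:b}, this proves \eqref{eq:neck}.

Finally, $|b|/2\le|\beta|\le2|b|$. With \eqref{eq:mean}, and for $T_0$ large, this gives
$$\|\dot\gamma\|_{L^\infty}\le2|b|,\qquad\sum_{p=2}^m\|\partial_t^p\gamma\|_{L^2}\le C|b|,\qquad\tfrac14|b|T^{1/2}\le\|\dot\gamma\|_{L^2}\le2|b|T^{1/2}.$$
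These inequalities and \eqref{eq:b} imply \eqref{eq:gam}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:orlicz}}\label{sec:main}

The bubble tree is built from the coefficients alone, by the usual selection of scales. We state the construction for measures.

\begin{proposition}[Bubble tree]\label{prop:tree}
Let $\nu_k$ be absolutely continuous measures on $B_1$ of mass at most $M_0$, and let $\delta>0$. Along a subsequence there are a rooted tree with vertices $0,\dots,l$, where $l$ is bounded in terms of $M_0/\delta$, and pairwise orthogonal frames $(a_k^i,\lambda_k^i)$, with $(a_k^0,\lambda_k^0)=(0,1)$ at the root, having the following properties. We write $j'$ for the parent of $j$, and put $\Omega^0=B_1$ and $\Omega^i=\R^d$ for $i\ge1$.
\begin{enumerate}
\item The images $\nu_k^i$ of $\nu_k$ under $x\mapsto(x-a_k^i)/\lambda_k^i$ converge weakly to a Radon measure $\nu^i$ on $\Omega^i$.
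\item For $j\ge1$, we have $\lambda_k^j/\lambda_k^{j'}\to0$ and $(a_k^j-a_k^{j'})/\lambda_k^{j'}\to y^j$. The map $j\mapsto y^j$ is a bijection from the children of $i$ onto the atoms of $\nu^i$ of mass at least $\delta$.
\item For $j\ge1$, there is $s_j>0$ such that $\nu_k\big(B(a_k^j,s_j\lambda_k^{j'})\setminus B(a_k^j,\lambda_k^j)\big)<\delta$ for large $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that the vertex $i$ has been constructed, and let $y$ be an atom of $\nu^i$ of mass $M\ge\delta$. Choose $s>0$ with $\bar B(y,2s)\subset\Omega^i$ and $\nu^i(\bar B(y,2s))<M+\delta/4$. Among the closed balls contained in $\bar B(y,2s)$ whose $\nu_k^i$-measure is at least $M-\delta/2$, let $\bar B(y_k,t_k)$ have the least radius. Then $t_k>0$ by absolute continuity. Also $t_k\to0$, since every small ball about $y$ eventually competes. A limit point of $y_k$ is an atom of mass at least $\delta/2$, so $y_k\to y$.

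Attach to $i$ a child $j$ with $a_k^j=a_k^i+\lambda_k^iy_k$, $\lambda_k^j=\lambda_k^it_k$ and $s_j=s$. For large $k$ the measure in (3) is less than $3\delta/4$. Pass to a subsequence so that $\nu_k^j$ converges. By minimality, each fixed ball of radius $\frac12$ has $\nu_k^j$-measure less than $M-\delta/2$ for large $k$. So all atoms of $\nu^j$ have mass at most $M-\delta/2$.

It follows that there are at most $2M_0/\delta$ generations, and each vertex has at most $M_0/\delta$ children. The orthogonality of the frames follows from (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We pass to subsequences freely. In Steps 1 and 2 we assume either \eqref{H} or the equi-integrability of $\{f_k\}$. In both cases the last conclusion of Lemma \ref{lem:drift} holds.

\smallskip\noindent\textbf{Step 1: The bubbles.} Apply Proposition \ref{prop:tree} to the measures $\nu_k$ that Lemma \ref{lem:measure} associates with $\cc_k$. If $\sup_k\Theta_k$ is small, their masses are at most $\delta/2$, and so $l=0$. Let $\theta^0=\theta^0_k=u_\infty$ be the weak limit of $u_k$. In the equi-integrable case, $u_\infty$ solves the limit system by the Dunford--Pettis theorem and Lemma \ref{lem:comp}(1).

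Consider any frame $(x_k,\mu_k)$ with $\mu_k\to0$ and $x_k$ in a compact subset of $B_1$. After subtracting constants, $u_k(x_k+\mu_k\cdot)$ is bounded in $W^{m,2}_{\loc}(\R^d)$, and the rescaled drift tends to zero in $L^1_{\loc}$. By Lemma \ref{lem:comp}(1) and lower semicontinuity, every weak limit is a bubble. For $i\ge1$ let $u_k^i\wto\theta^i$ be the sequence and the bubble obtained in the frame $i$.

\smallskip\noindent\textbf{Step 2: Proof of (a).} Let $\eta\in C_c^\infty(B_1)$. The fields $Y_k=\eta\nabla v_k$ are bounded in $\HH$. By Proposition \ref{prop:gerard}, it suffices to show that every subsequential weak limit $Y$ of $\mu_kY_k(x_k+\mu_k\cdot)$, in any frame, is zero.

This is clear if $\mu_k\to\infty$ or $\dist(x_k,\supp\eta)/\mu_k\to\infty$. Replacing the frame by an equivalent one, we may thus assume that $\mu_k$ is bounded and $x_k\in\supp\eta$. We may also assume that all ratios of scales and all relative positions below converge, possibly to infinity. Note that $\nabla\theta_k^i$, rescaled to a frame orthogonal to the frame $i$, tends weakly to zero. Hence, if $(x_k,\mu_k)$ is equivalent to a frame of the tree, then $Y=0$ by the definition of the $\theta^i$.

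Otherwise $(x_k,\mu_k)$ is orthogonal to all frames of the tree. Then $\mu_k\to0$, and $Y$ is a multiple of $\nabla\theta$, where $\theta$ is a bubble obtained from $u_k$ in the frame $(x_k,\mu_k)$. Let $\cc$ be its coefficients. Choose a vertex $i$ of maximal depth such that
$$\mu_k/\lambda_k^i\to0\qquad\text{and}\qquad(x_k-a_k^i)/\lambda_k^i\to z\in\Omega^i.$$
The root has this property, so $i$ exists. If $\nu^i(\{z\})<\delta$, then $\nu_k(B(x_k,S\mu_k))<\delta$ for every $S$ and all large $k$. Hence $\|\cc\|_{\R^d}\le\varepsilon$.

If instead $z=y^j$ for a child $j$ of $i$, then Proposition \ref{prop:tree}(3) gives
$$\nu_k\big(B(x_k,S\mu_k)\setminus B(a_k^j,\lambda_k^j)\big)<\delta$$
for every $S$ and all large $k$. By orthogonality and the maximality of $i$, either $\lambda_k^j/\mu_k\to0$, or $\mu_k\le C\lambda_k^j$ and $|x_k-a_k^j|/\lambda_k^j\to\infty$. Seen in the frame $(x_k,\mu_k)$, the ball $B(a_k^j,\lambda_k^j)$ therefore shrinks to a point or leaves every compact set. By lower semicontinuity, again $\|\cc\|_{\R^d}\le\varepsilon$.

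In both cases $\theta$ is constant by Lemma \ref{lem:gap}. So $Y=0$, and (a) is proved. From now on we assume \eqref{H}.

\smallskip\noindent\textbf{Step 3: Strong convergence off the necks.} For $S>1$ define
\begin{gather*}
D_k^i(S)=B(a_k^i,S\lambda_k^i)\setminus\bigcup_{j'=i}B(a_k^j,\lambda_k^i/S),\\
N_k^j(S)=\{S\lambda_k^j<|x-a_k^j|<\lambda_k^{j'}/S\},
\end{gather*}
where for $i=0$ the first ball is replaced by $B_1$. For each large $S$ and all large $k$, these sets partition $B_1$ up to a null set. The sets $D_k^i(S)$ increase with $S$, and
\begin{equation}\label{eq:tail}
\lim_{S\to\infty}\limsup_{k\to\infty}\|\theta_k^i\|_{B_1\setminus D_k^i(S)}=0,\qquad0\le i\le l.
\end{equation}

Let $z\in\Omega^i\setminus\{y^j:j'=i\}$, and take a small ball $B$ about $z$ with $\nu^i(\bar B)<\delta$. For large $S$ and $k$, the set $a_k^i+\lambda_k^iB$ lies in $D_k^i(S)$. So (a) and \eqref{eq:tail} give $[u_k^i-\theta^i]_B\to0$, where $u_k^0=u_k$. Lemma \ref{lem:drift} and scale invariance provide the hypothesis on the drift in Lemma \ref{lem:comp}(2). We conclude that
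\begin{equation}\label{eq:strong}
u_k^i\to\theta^i\qquad\text{in }W^{m,2}_{\loc}\big(\Omega^i\setminus\{y^j:j'=i\}\big).
\end{equation}
By \eqref{eq:dual}, $f_k$ has a weak limit in $W^{-m,2}_{\loc}(B_1)$. Now \eqref{eq:strong} with $i=0$, formula \eqref{eq:weak} and Lemma \ref{lem:remove} show that $u_\infty$ solves the limit system.

\smallskip\noindent\textbf{Step 4: The necks.} Fix $\rho<1$ such that $B_\rho$ contains all the points $a^i$. By \eqref{eq:strong}, we can choose $S_k\to\infty$ so slowly that the partition above is valid for $S=S_k$, that $S_k^2\lambda_k^j/\lambda_k^{j'}\to0$ for $j\ge1$, and that
\begin{equation}\label{eq:body}
\|u_k-\theta_k^i\|_{D_k^i(4S_k)\cap B_\rho}\to0,\qquad0\le i\le l.
\end{equation}
Put $N_k^j=N_k^j(S_k)$. These annuli satisfy (ii). By \eqref{eq:tail}, \eqref{eq:strong} and \eqref{eq:body}, $\nabla^mv_k$ tends to zero in $L^2(K\setminus\bigcup_jN_k^j)$ for every compact $K\subset B_1$.

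By Proposition \ref{prop:tree}(3), Theorem \ref{thm:annulus} applies to $u_k$ on $N_k^j$ for large $k$. Each of the three terms of $\sigma$ tends to zero. For the first, use (a) and \eqref{eq:tail}. For the second, note that the ends of $N_k^j$ lie in $D_k^j(4S_k)$ and $D_k^{j'}(4S_k)$, and use \eqref{eq:body} and \eqref{eq:tail}. For the third, use Lemma \ref{lem:drift} and $|N_k^j|\to0$. Since $T_k^j\to\infty$, Theorem \ref{thm:annulus} provides curves that satisfy (iii) and (b). Here we use that the gradient of $\gamma_k^j(\log|x-a_k^j|)$ vanishes outside $N_k^j$.

Finally, the chain rule gives
$$\nabla^m[\gamma(\log|x|)]=\dot\gamma\otimes\nabla^m\log|x|+O\Big(|x|^{-m}\sum_{p=2}^m|\partial_t^p\gamma|\Big).$$
So \eqref{eq:curve} and \eqref{eq:neck} yield $\int_{N_k^j}|\nabla^mu_k|^2=\kappa_m\int_\R|\dot\gamma_k^j|^2+o(1)$. Adding the contributions of the sets $D_k^i(S_k)$ proves (c).
\end{proof}

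\begin{proof}[Proof of Corollary \ref{cor:orlicz}]
The space $W_0^{m,2}(B_1)$ embeds into $\exp L^2$ (see \cite{Ad}), so $L\log^{1/2}L\subset W^{-m,2}(B_1)$ by duality. Since $\alpha>\frac12$, the norm of $|f_k|\one_{\{|f_k|>M\}}$ in $L\log^{1/2}L$ tends to zero as $M\to\infty$, uniformly in $k$. The remaining part of $|f_k|$ is bounded in $L^\infty$, hence precompact in $W^{-m,2}(B_1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section and the next, we fix $\lambda_k\to0$ and put $b_k=(\log\frac1{\lambda_k})^{-1/2}$. We also fix a smooth radial function $\psi$ that vanishes on $B_1$ and equals $\log|x|$ outside $B_2$. In the examples of this section, $F$ is the only coefficient that may be nonzero. We control it in the scale invariant space $L^{\frac d{d-1},1}$, which embeds into $W^{2-m,p_0,1}(B_1)$.

We need one observation. Suppose that $g_k$ is bounded in $L^2$ and $|g_k|\le Cb_k|x|^{-m}$. Then, for every $h\in L^2(\R^d)$ and every frame,
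\begin{equation}\label{eq:decouple}
\int|g_k(x)|\,\mu_k^{-m}\big|h\big((x-x_k)/\mu_k\big)\big|\,dx\to0.
\end{equation}
Indeed, the integral is $O(b_k)$ if $h$ is bounded with compact support, and such functions are dense. So subtracting finitely many bubbles cannot remove the energy of $g_k$.

\begin{proof}[Proof of \textup{(1)}]
Choose a smooth radial function $\theta$ that equals $2-|x|^2$ on $B_1$, equals $|x|^{-2}$ outside $B_2$, and has $\partial_r\theta<0$ on the shell $\{1\le|x|\le2\}$. Put $U_k=\theta+b_k(\psi+\log\lambda_k)$. Then $\Delta^mU_k$ is supported in the shell, where $|\nabla U_k|\ge c>0$ for large $k$. Define
$$\tilde F_k=\frac{\Delta^mU_k}{|\nabla U_k|^2}\nabla U_k$$
on the shell, and $\tilde F_k=0$ elsewhere. These fields are uniformly bounded, and $\Delta^mU_k=\tilde F_k\cdot\nabla U_k$. Hence $u_k=U_k(\cdot/\lambda_k)$ solves \eqref{eq:sys} with $f_k=0$ and $F_k=\lambda_k^{1-d}\tilde F_k(\cdot/\lambda_k)$, and $\Theta_k$ is bounded.

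We have $u_k=\lambda_k^2|x|^{-2}+b_k\log|x|$ for $|x|>2\lambda_k$. On $B_{2\lambda_k}$ we have $|u_k|\le C/b_k$ and $|\nabla^mu_k|\le C\lambda_k^{-m}$. So $u_k\wto0$ in $W^{m,2}(B_1)$. Let $g_k$ be $b_k\nabla^m\log|x|$ on $\{2\lambda_k<|x|<\frac12\}$ and zero elsewhere. Then $\int|g_k|^2\to\kappa_m$. On this annulus, $\nabla^mv_k-g_k$ is a finite sum of rescaled $L^2$ functions, so \eqref{eq:decouple} gives the first assertion. If $m=2$, the matrix $|x|^2\nabla^2\log|x|$ is a reflection. Hence $\int|g_k\cdot X_k|^2\to2\pi^2$, and the second assertion follows in the same way.
\end{proof}

\begin{proof}[Proof of \textup{(2)--(4)}]
Let $\{z_j\}$ be a dense sequence of distinct points of $B_1$, and let $0\ne\phi\in C_c^\infty(B_1)$. We set
$$u_k(x)=\sum_{j=1}^{J_k}2^{-j}U_k\Big(\frac{x-z_j}{\lambda_k}\Big),\qquad
U_k=\begin{cases}b_k(\psi+\log\lambda_k)&\text{in case (2)},\\ b_k(\psi+\log\lambda_k)+b_k^{1/2}\phi&\text{in case (3)},\\ \phi&\text{in case (4)},\end{cases}$$
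where $J_k\to\infty$. The functions $U_k((\cdot-z_j)/\lambda_k)$ are bounded in $W^{m,2}(B_1)$, uniformly in $j$ and $k$. They tend to zero weakly, and strongly away from $z_j$. In particular, $u_k\wto0$.

In each case, the norm named in the theorem, evaluated on $U_k((\cdot-z_j)/\lambda_k)$ over any ball about $z_j$, tends to a fixed $c>0$. Given $z_j\in B$ and $J>j$, choose such a ball in $B$ whose closure avoids the other $z_i$ with $i\le J$. On it, the lower limit of the norm of $u_k$ is at least $c2^{-j}-C2^{-J}$, which is positive for large $J$.

It remains to check the equations. In cases (2) and (4) take $f_k=\Delta^mu_k$. In case (4) this is bounded in $L^1$ by scaling. In case (2), the function $g_k=b_k\lambda_k^{-d}(\Delta^m\psi)(\cdot/\lambda_k)$ satisfies
$$\int|g_k|\log^{1/2}(2+|g_k|)\le Cb_k\Big(\log\frac1{\lambda_k}\Big)^{1/2}=C.$$
So $f_k$ is bounded in $L\log^{1/2}L$ by the triangle inequality.

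In case (3), let $F^0$ be the multiple of $\nabla\phi$ for which $\int F^0\cdot\nabla\phi=\int\Delta^m\psi$. Then
$$\Delta^mU_k-b_k^{1/2}F^0\cdot\nabla U_k=b_k^{1/2}\Delta^m\phi+b_k(\Delta^m\psi-F^0\cdot\nabla\phi).$$
This function is supported in $\bar B_2$, has mean zero, and tends to zero uniformly. By the Poincar\'e inequality, its pairing with a test function $\zeta$ is $o(1)\|\nabla\zeta\|_{L^d}$. Hence its rescalings tend to zero in $L^1\cap W^{-m,2}(B_1)$. Put
$$F_k=b_k^{1/2}\lambda_k^{1-d}\sum_{j=1}^{J_k}F^0\big((\cdot-z_j)/\lambda_k\big),\qquad f_k=\Delta^mu_k-F_k\cdot\nabla u_k.$$
If $J_k=J$ is held fixed, then $F_k\to0$ in $L^{\frac d{d-1},1}$. For large $k$, the terms of $f_k$ that involve two different points $z_j$ are bounded by $C_Jb_k|F_k|$, so they too tend to zero in $L^1\cap W^{-m,2}$. Letting $J_k\to\infty$ slowly enough completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:bih}}\label{sec:bih}

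Now $m=2$. A map in $W^{2,2}(B_1,N)$ with bi-tension field $f$ solves a system \eqref{eq:LR} with drift $f$, whose coefficients are bounded in terms of $N$ and the $W^{2,2}$ norm of the map; see \cite{LR} and \cite{LaR2}. So Theorem \ref{thm:main} applies under \eqref{H}.

\begin{proof}[Proof of \textup{(1)}]
We keep the notation of Section \ref{sec:main}. Since
$$\int_{\R^4}|\Delta[\gamma_k^j(\log|x|)]|^2=2\pi^2\int_\R\big(|\ddot\gamma_k^j|^2+4|\dot\gamma_k^j|^2\big),$$
it suffices by \eqref{eq:neck} and (b) to prove that $\|\Delta u_k\|_{L^2(N_k^j)}\to0$. The normal part of $\Delta u_k$ is bounded by $C|\nabla u_k|^2$, which is negligible on the necks by (a) and \eqref{eq:tail}. As $\xi$ runs through a basis of the Lie algebra of the group, the vectors $\xi y$ span $T_yN$. We therefore only have to estimate $Q_k=\xi u_k\cdot\Delta u_k$.

Test the equation with $\varphi=\zeta\,\xi u_k$. Since $\xi$ is antisymmetric,
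$$\Delta u_k\cdot\Delta\varphi=Q_k\Delta\zeta+2(\Delta u_k\cdot\xi\nabla u_k)\cdot\nabla\zeta.$$
The integrand of $E_{ext}-E_{int}$ is quartic in $\nabla u$ and invariant under the group. Its variation in the direction $\varphi$ is thus linear in $\nabla\zeta$, with a coefficient of size $O(|\nabla u_k|^3)$. In both cases,
$$\Delta Q_k=\divv K_k+f_k\cdot\xi u_k,\qquad|K_k|\le g_k|\nabla u_k|,$$
with $g_k$ bounded in $L^2$. Set $g_k=0$ outside $B_\rho$. On $B_\rho$ it follows that
$$|Q_k|\le|H_k|+CP_k+CI_1(g_k|\nabla v_k|)+C\sum_{i=0}^lI_1(g_k|\nabla\theta_k^i|),$$
where $H_k$ is harmonic and bounded in $L^2(B_\rho)$.

The first three terms tend to zero in $L^2(N_k^j)$. This follows, respectively, from interior estimates, from Lemma \ref{lem:drift}, and from (a) and the boundedness of $I_1\colon L^{4/3}\to L^2$. For $h\in L^4(\R^4)$, the operator $g\mapsto I_1(gh)$ is compact on $L^2(\R^4)$. Indeed, its norm is at most $C\|h\|_{L^4}$, and for bounded $h$ of compact support one can use Rellich's theorem and the decay $|x|^{-3}$. So $I_1(g_k|\nabla\theta_k^i|)$, rescaled to the frame $i$, is precompact in $L^2(\R^4)$. Its norm on $B_1\setminus D_k^i(S_k)$, a set that contains $N_k^j$, therefore tends to zero. This proves the energy identity.

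For the assertion on spheres, take $u_k=(\cos h_k,\sin h_k,0,\dots,0)$ with $h_k=b_k(\psi(\cdot/\lambda_k)+\log\lambda_k)$. The intrinsic and extrinsic bi-tension fields have lengths
$$|\Delta^2h_k|\qquad\text{and}\qquad\big|\Delta^2h_k-2\divv(|\nabla h_k|^2\nabla h_k)\big|.$$
Both are supported in $\bar B_{2\lambda_k}$ and bounded by $Cb_k\lambda_k^{-4}$, so they are bounded in $L\log^{1/2}L$. On the other hand, $|\nabla^2u_k|\le Cb_k|x|^{-2}$ and $\int_{B_{1/2}}|\nabla^2u_k|^2\to8\pi^2$. By \eqref{eq:decouple}, the energy identity fails.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
We deform a bubble along a Jacobi field that grows logarithmically.

\smallskip\noindent\textbf{Step 1: The Jacobi field.} Let $\Sigma\colon\R^4\to S^4\setminus\{e\}$ be the inverse stereographic projection, and let $\varrho=2/(1+|x|^2)$. The Paneitz operator $\mathcal P=\Delta_{S^4}(\Delta_{S^4}-2)$ satisfies $\Delta^2(\phi\circ\Sigma)=\varrho^4(\mathcal P\phi)\circ\Sigma$. Its eigenvalue on spherical harmonics of degree $j$ is $j(j+1)(j+2)(j+3)$. In particular, $\Delta^2\Sigma=24\varrho^4\Sigma$, and $24\tau$ is not an eigenvalue.

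The function $h_0=\frac12\log(1+|x|^2)$ satisfies $\Delta^2h_0=-3\varrho^4$. Solve
$$(\mathcal P-24\tau)\phi=3+24\tau\,h_0\circ\Sigma^{-1}\qquad\text{on }S^4.$$
The right-hand side lies in $L^q$ for every $q<\infty$, so $\phi$ is $C^1$, and it is smooth off $e$. Then $h=h_0+\phi\circ\Sigma$ is smooth and solves
$$\Delta^2h=24\tau\varrho^4h.$$
Put $h_\infty=\log|x|+\phi(e)$. Interior Schauder estimates on dyadic annuli give
\begin{equation}\label{eq:asym}
|\nabla^p(h-h_\infty)|+|\nabla^p(\Sigma-e)|\le C|x|^{-1-p},\qquad|x|\ge2,\quad0\le p\le4.
\end{equation}

\smallskip\noindent\textbf{Step 2: The bi-tension field.} Parametrize the ellipse $y^2+\tau z^2=1$ by arclength as $(y(s),z(s))$, starting at $(1,0)$ with velocity $(0,1)$. Put $\Psi(s,\xi)=(y(s)\xi,z(s))\in N$ for $\xi\in S^4$. For $|b|\le1$ define
$$U_b=\Psi(bh,\Sigma),\qquad U_b^\infty=\Psi(bh_\infty,e),$$
and let $g_b=(\Delta^2U_b)^\top$ and $g_b^\infty=(\Delta^2U_b^\infty)^\top$ be their extrinsic bi-tension fields. On compact sets, $U_b=(\Sigma,bh)+O(b^2)$ in $C^4$. Hence
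$$\Delta^2U_b=24\varrho^4(\Sigma,\tau bh)+O(b^2).$$
The vector $(y,\tau z)$ is normal to $N$ at $(y,z)$, so $g_b=O(b^2)$ on compact sets.

On radial functions, $\Delta^2=|x|^{-4}(\partial_t^4-4\partial_t^2)$ with $t=\log|x|$. Since $\Psi(\cdot,e)$ is a geodesic, the second derivative has no tangential part, and $|g_b^\infty|\le Cb^4|x|^{-4}$.

For $|x|\ge2$, the quantity $|x|^4g_b$ is a smooth function of $b$, $bh$, $\Sigma$ and the bounded quantities $|x|^p\nabla^ph$ and $|x|^p\nabla^p\Sigma$, $1\le p\le4$. It is periodic in the argument $bh$. The quantity $|x|^4g_b^\infty$ is the same function with $(h_\infty,e)$ in place of $(h,\Sigma)$. Each derivative in $b$ costs at most a factor $C\log|x|$. So \eqref{eq:asym} gives
$$|\partial_b^2(g_b-g_b^\infty)|\le C|x|^{-5}\log^2|x|.$$
Both $g_b-g_b^\infty$ and its first derivative in $b$ vanish at $b=0$. Taylor's formula now shows that, on all of $\R^4$,
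\begin{equation}\label{eq:gb}
|g_b|\le Cb^2(1+|x|)^{-9/2}+Cb^4(1+|x|)^{-4}.
\end{equation}

\smallskip\noindent\textbf{Step 3: Conclusion.} Let $u_k=U_{b_k}(\cdot/\lambda_k)$. By \eqref{eq:gb}, its bi-tension field satisfies $|f_k|\le C\lambda_k^{-4}$ and
$$\|f_k\|_{L^1(B_1)}\le C\Big(b_k^2+b_k^4\log\frac1{\lambda_k}\Big)\le C\Big(\log\frac1{\lambda_k}\Big)^{-1}.$$
Therefore $\int_{B_1}|f_k|\log(2+|f_k|)\le C$. On the other hand,
$$\nabla^2U_b=(y(bh)\nabla^2\Sigma,0)+b\,\partial_s\Psi\otimes\nabla^2h+O\big(b^2|\nabla h|^2+|b||\nabla h||\nabla\Sigma|\big).$$
Take $b=b_k$. The last term tends to zero in $L^2(B_{1/\lambda_k})$, and the first tends to $(\nabla^2\Sigma,0)$ in $L^2(\R^4)$. The middle term is bounded by $Cb_k|x|^{-2}$. Since $|\partial_s\Psi|=1$, its squared $L^2$ norm on $B_{\rho/\lambda_k}$ tends to $8\pi^2$ for every $\rho>0$. So $u_k$ is bounded in $W^{2,2}(B_1,N)$, and \eqref{eq:decouple} gives
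$$\liminf_{k\to\infty}\int_{B_{1/2}}|\nabla^2v_k|^2\ge8\pi^2$$
along every weakly convergent subsequence and for every finite choice of bubbles, points and scales.
\end{proof}

\end{document}
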